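\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ssym}{\mathfrak{S}Sym}
\newcommand{\wsym}{\mathcal{W}Sym}
\newcommand{\ysym}{\mathcal{Y}Sym}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\own}{own}
\DeclareMathOperator{\Max}{Max}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\title{Algebras of graph associahedra: freeness and Hopf structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forcey and Springfield placed an associative algebra of cyclohedra between
the Hopf algebras of Malvenuto--Reutenauer and Loday--Ronco. We prove that it
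is free on an explicit set of tubings, and give it a coproduct for which the
projection to binary trees is a Hopf map. Any such coproduct has a negative
structure constant. We also list, up to finitely many terms, all sequences of
graphs to which their construction applies. Each resulting algebra is a split
nilpotent extension of $\Q[x]$ or of the algebra of permutohedra, cyclohedra
or associahedra. Consequently exactly three sequences of graph associahedra
give an algebra which admits a graded Hopf structure. All of this holds both
for vertices and for faces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: The algebra of cyclohedra}
The Hopf algebra $\ssym$ of permutations \cite{MR} projects onto the Hopf
algebra $\ysym$ of binary trees \cite{LR,AS}. Their bases are the vertices of
the permutohedra and of the associahedra, which are the graph associahedra
\cite{CD} of complete graphs and of paths. Forcey and Springfield \cite{FS}
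generalized the Tonks projection between these polytopes to arbitrary graphs.
Their main theorem is that the cycle graphs also yield an associative graded
algebra, with surjective algebra maps
\[
\ssym\xrightarrow{\ \varphi\ }\wsym\xrightarrow{\ \psi\ }\ysym .
\]
They extended this to all faces of the cyclohedra, and found a similar algebra
of simplices. They gave no generators and no coproduct for $\wsym$. They left
other sequences of graphs for later study, and suggested that few sequences of
polytopes should support a Hopf algebra.

\subsection{Background: Other sequences of graphs}
The closest later work is that of Barnard and McConville \cite[Section 5]{BM}.
Working with vertices, and dually with coalgebras, they showed that the
construction applies to every \emph{restriction-compatible} sequence of
graphs. They did not classify these sequences, but proved that the ones which
are also admissible in Ronco's sense are the paths, the complete graphs and
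the edgeless graphs. That second hypothesis excludes the cycles.

Different operations on tubings have been studied as well. Forcey and Ronco
\cite{FR} consider substitution of tubings and a pre-Lie coproduct. Curien,
Delcroix-Oger and Obradovi\'c \cite{CDO} construct a tridendriform product on
faces of cyclohedra, which differs from the product of \cite{FS}.

\subsection{Summary}
\subsubsection{Notation}
We work over $\Q$. The complete graph, cycle and path on $[n]$, with nodes in
their natural order, are $K_n$, $C_n$ and $P_n$. A \emph{sequence}
$\G=(G_n)$ consists of one simple graph on $[n]$ for each $n$. The two graphs
on two nodes have the same tubings, so we always take $G_2$ to be an edge.

In Sections~\ref{s:free}--\ref{s:hopf} the letters $S$, $W$, $Y$ and $A(\G)$
denote the algebras of complete graphs, cycles, paths and $\G$. They may be
read throughout as the vertex algebras, so that $W=\wsym$, or throughout as the
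face algebras. The proofs are the same.

\subsubsection{Main Results}
Theorem~\ref{t:crit} shows that restriction-compatibility is necessary, as
well as sufficient, for the Tonks projection to induce a product.
Theorem~\ref{t:list} lists all such sequences up to finitely many terms.
Theorem~\ref{t:free} shows that $W$ is free, even over $\Z$, and gives its
generators. Theorem~\ref{t:rad} shows that the nilpotent elements of any
$A(\G)$ form a nilpotent ideal, with quotient $S$, $W$, $Y$ or $\Q[x]$. Thus,
up to nilpotents, the cyclohedra are the only graph associahedra giving an
algebra strictly between $S$ and $Y$.

These results combine in Theorem~\ref{t:main}:
\begin{quote}
\emph{$A(\G)$ admits a graded Hopf structure if and only if it is free, and
this happens exactly for the complete graphs, the cycles and the paths.}
\end{quote}
Theorem~\ref{t:hopf} gives a coproduct on $W$ for which $\psi$ is a Hopf map.
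Theorem~\ref{t:nogo} shows that this cannot be achieved with nonnegative
structure constants, and that $\varphi$ is never a Hopf map for the usual
coproduct of $S$. Finally Theorem~\ref{t:dg} supplies the differential asked
for in \cite[Section 6]{FS}.

\subsubsection{Overview of subsequent sections}
Section~\ref{s:review} recalls tubings and the Tonks projection.
Section~\ref{s:seq} determines the sequences which yield algebras.
Section~\ref{s:free} treats the cyclohedra, and Section~\ref{s:rad} reduces
all other sequences to the basic ones. Section~\ref{s:hopf} concerns
coproducts and Section~\ref{s:dg} the differential.

\section{Review of tubings and projections}\label{s:review}

The nodes of a graph are always totally ordered, and an ordered set of size
$p$ is identified with $[p]$. We write $G\subseteq G'$ for inclusion of edge
sets under this identification.

\begin{defi}
Let $G$ be a graph on $[n]$. A \emph{tube} is a nonempty connected set of
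nodes, or the \emph{universal} tube $[n]$. The other tubes are called
\emph{proper}. Two tubes are \emph{far apart} if they are disjoint and no edge
joins them. A \emph{tubing} is a set of tubes, including $[n]$, which are
pairwise nested or far apart, and whose proper members do not cover $[n]$.
For a tube $s$ of a tubing, $\own(s)$ is the nonempty set of nodes of $s$
lying in no smaller tube of the tubing.
\end{defi}

Tubings with $m$ tubes index the faces of dimension $n-m$ of the graph
associahedron \cite{CD}. For $I\subseteq[n]$ let $G(I)$ be the induced graph.
The \emph{reconnected complement} $G^*(I)$ has nodes $J=[n]\setminus I$, two
of them being adjacent when they are joined by a path with interior in $I$.
We say that $I$ has been \emph{contracted}. Contraction can be done one node
at a time and preserves inclusions of graphs. Moreover $G(I)\subseteq G^*(J)$,
and a connected set of $G$ which meets $J$ does so in a connected set of
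$G^*(I)$.

A \emph{word} is a surjection $w:[n]\to[m]$, written $w(1)\cdots w(n)$. Its
\emph{blocks} are the fibers $w^{-1}(j)$. The generalized Tonks projection of
\cite{FS} sends $w$ to the tubing $\Theta_G(w)$ consisting of $[n]$ and the
components of the graphs $G(w^{-1}([j]))$ for $j<m$. Every tubing arises in
this way: list its tubes in an order extending inclusion, and take the sets
$\own(s)$ as blocks. The permutations map onto the vertices.

Let $\Max_w(s)$ be the set of nodes at which $w|_s$ is largest. The next lemma
is a combinatorial form of Postnikov's description of the graph associahedron
as a Minkowski sum of simplices \cite{Po}.

\begin{lem}\label{l:max}
We have $\Theta_G(w)=\Theta_G(w')$ if and only if $\Max_w(s)=\Max_{w'}(s)$
for every tube $s$ of $G$. In particular $\Theta_{G'}$ factors through
$\Theta_G$ when $G'\subseteq G$.
\end{lem}
\begin{proof}
If $s'$ is the smallest tube of $\Theta_G(w)$ containing $s$, then
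$\Max_w(s)=s\cap\own(s')$. Conversely, the tubes of $\Theta_G(w)$ immediately
inside one of its tubes $s'$ are the components of $s'\setminus\Max_w(s')$.
So the maxima determine the tubing, starting from $[n]$.
\end{proof}

Let $u,v$ be words of lengths $p,q$ and let $I\subseteq[p+q]$ have size $p$.
Write $u*_Iv$ for the word having $u$ on $I$, and having $v$, shifted above
all letters of $u$, on the complement. The product
\begin{equation}\label{e:prod}
F_uF_v=\sum_{|I|=p}F_{u*_Iv}
\end{equation}
defines the face algebra of the permutohedra \cite{Ch1,Ch2}, graded by length.
The permutations span the subalgebra $\ssym$. Both are Hopf algebras. The
coproduct cuts a word into a prefix and a suffix in all ways, and renumbers
the letters of each piece. Product and coproduct both descend to the tubings
of paths.

\section{The sequences of graphs which yield algebras}\label{s:seq}

\subsection{A criterion}
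For a sequence $\G$, let $\Theta$ be the linear map given in degree $n$ by
$F_w\mapsto F_{\Theta_{G_n}(w)}$.

\begin{thm}\label{t:crit}
The following are equivalent.
\begin{enumerate}
\item The kernel of $\Theta$ on $\ssym$ is an ideal.
\item The kernel of $\Theta$ on the algebra of all words is an ideal.
\item $G_n^*(\{k\})\subseteq G_{n-1}$ for all $n$ and all $k\in[n]$.
\end{enumerate}
When they hold, $\Theta(u*_Iv)$ depends only on $I$, $\Theta(u)$ and
$\Theta(v)$. Thus \eqref{e:prod} makes sense for tubings $u,v$.
\end{thm}

Condition (3) is restriction-compatibility. That it implies (1) is in
\cite{BM}, with a different convention for disconnected graphs.

\begin{proof}
Assume (3). Let $p,q\ge1$, $n=p+q$ and $J=[n]\setminus I$. Iterating gives
$G_n^*(I)\subseteq G_q$ and $G_n(I)\subseteq G_n^*(J)\subseteq G_p$. A tube
$s$ of $G_n$ inside $I$ is therefore a tube of $G_p$, and the maximum of
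$u*_Iv$ on it is attained at $\Max_u(s)$. For any other tube, $s\cap J$ is a
tube of $G_q$, and the maximum is attained at $\Max_v(s\cap J)$.
Lemma~\ref{l:max} gives the last assertion, and hence (2). Clearly (2)
implies (1).

Assume (1), and let $i<j$ be nonadjacent in $G_{n-1}$, so that $n-1\ge3$.
Choose a permutation $u$ with $u(i)=1$ and $u(j)=2$, and exchange these two
letters to get $u'$. Their maxima differ only on $\{i,j\}$, which is not a
tube. So $\Theta(u)=\Theta(u')$, and hence
$\Theta(F_1F_u)=\Theta(F_1F_{u'})$.

For a permutation $w$ of $[n]$, let $\lambda(w)$ be the sum, over all tubes
$s$ of $G_n$, of the integer $\Max_w(s)$. It depends only on $\Theta(w)$, so
\[
\sum_{k=1}^n\big(\lambda(1*_{\{k\}}u)-\lambda(1*_{\{k\}}u')\big)=0 .
\]
Let $i_k<j_k$ be the nodes of $[n]\setminus\{k\}$ corresponding to $i,j$. The
maxima of the two words in the $k$th term differ only on $\{i_k,j_k\}$ and
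$\{i_k,j_k,k\}$. Each of these sets which is a tube contributes $j_k-i_k>0$.
So neither is ever a tube, and $\{i,j\}$ is not an edge of any
$G_n^*(\{k\})$.
\end{proof}

We call these sequences \emph{multiplicative}, and write $A(\G)$ for the
quotient algebra.

\subsection{The list of multiplicative sequences}
The \emph{type} of an edge $\{i<j\}$ of $G_n$ is the triple
$(i-1,\,j-i-1,\,n-j)$, which determines $n$, $i$ and $j$. In a multiplicative
sequence the set of types which occur is \emph{closed downward}, since
contracting a node other than $i,j$ lowers the corresponding coordinate. A
\emph{chord} is an edge which is not in $P_n$. We write $\bar\imath=n+1-i$.

\begin{lem}\label{l:ends}
If $\G$ is multiplicative and some $G_m$ is not complete, then both ends of
every chord lie among the first $4m$ and last $4m$ nodes.
\end{lem}
\begin{proof}
No connected set in any $G_n$ has $m$ neighbors outside itself. Otherwise,
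contracting everything except those neighbors would give $K_m\subseteq G_m$.

If type $(m,m,0)$ occurred, the last node of $G_{m+2}$ would be adjacent to
all the others. So this type does not occur, and neither does $(0,m,m)$. If
$(2m,1,2m)$ occurred, then $G_{2m}$ would contain all edges $\{i,i+1\}$ and
$\{i,i+2\}$, and its odd nodes would form a connected set with $m$ neighbors.
Hence the type of a chord has at most one coordinate which is $2m$ or more.
\end{proof}

\begin{defi}\label{d:model}
Fix $a,b\ge1$. For large $n$ put $L=\{1,\dots,a\}$ and
$R=\{\bar1,\dots,\bar b\}$. Start with $P_n$, make $L$ and $R$ into cliques,
and then do one of the following.
\begin{enumerate}
\item[(I)] Join $a+1$ to a fixed subset of $L$, and $\overline{b+1}$ to a
fixed subset of $R$.
\item[(II)] Do as in (I), and join every node of $L$ to every node of $R$.
\item[(III)] For $a,b\ge2$, join every node of $L$ to every node of $R$,
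except $a$ to $\bar b$.
\end{enumerate}
The result is a \emph{model}. A \emph{broken model} is obtained from it by
fixing $\ell\ge a$ and $r\ge b$, and deleting all edges of $P_n$ between the
nodes $\ell$ and $\bar r$.
\end{defi}

\begin{exam}
For $a=b=1$, model (I) is the path and model (II) is the cycle. Breaking the
path with $\ell=r=1$ gives the edgeless graph, whose polytope is the simplex.
\end{exam}

\begin{thm}\label{t:list}
A multiplicative sequence either consists of complete graphs, or agrees for
all large $n$ with a model or a broken model. Conversely, every model and
every broken model agrees for large $n$ with a multiplicative sequence.
\end{thm}
\begin{proof}
Let $\G$ be multiplicative and not complete. For fixed $i,j$, downward closure
shows that the presence of each edge $\{i,j\}$, $\{\bar\imath,\bar\jmath\}$ or
$\{i,\bar\jmath\}$ is eventually independent of $n$. We write $\sim$ for this
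eventual adjacency. By Lemma~\ref{l:ends} it describes all chords for large
$n$. Downward closure says the following. If $i\sim j$ with $i<j$, then
$i\sim k$ for $i<k<j$, and $i-1\sim j-1$ when $i>1$. If $i\sim\bar\jmath$,
then $h\sim\bar k$ for $h\le i$ and $k\le j$. Contracting $i$ makes its
neighbors adjacent, lowers by one the labels $j>i$, and leaves the barred
labels unchanged.

In the first two cases we assume that $G_n\supseteq P_n$ for all $n$.

\emph{Case 1: no chord joins the two ends.} If there is no chord at the left
end, take $a=1$. Otherwise let $a+1$ be the largest node at that end lying on
a chord, say $i\sim a+1$ with $i<a$. Then $i$ is adjacent to $i+1,\dots,a+1$,
and contracting $i$ shows that $\{i,\dots,a\}$ is a clique. Suppose that
$\{j,\dots,a\}$ is a clique, where $1<j\le i$. Contracting $j$ gives
$j-1\sim a-1$, and so $j-1\sim i$. Contracting $i$ then gives $j-1\sim a$, so
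$\{j-1,\dots,a\}$ is a clique. Thus $L$ is a clique. The right end is
symmetric, and we have model (I).

\emph{Case 2: some chord joins the two ends.} Let $a,b$ be largest with
$a\sim\bar1$ and $1\sim\bar b$. All chords between the ends then join $L$ to
$R$. Contracting $\bar1$ or $1$ shows that $L$ and $R$ are cliques. If
$a\ge2$, contracting $1$ also gives $a-1\sim\bar b$. Likewise
$a\sim\overline{b-1}$ if $b\ge2$. So all edges between $L$ and $R$ are
present, except possibly $\{a,\bar b\}$ when $a,b\ge2$.

If $i\in L$ and $i\sim k$ with $k>i$, contracting $i$ gives $k-1\sim\bar1$, so
$k\le a+1$. In particular $a\not\sim a+2$, and by downward closure no chord
within the left end starts at $a$ or later. So these chords lie in $[a+1]$,
and symmetrically on the right. If $a\sim\bar b$ we have model (II). If not,
there is no chord $\{i,a+1\}$, since contracting $i$ would give
$a\sim\bar b$. The same holds on the right, and we have model (III).

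\emph{Case 3: some $G_n$ does not contain $P_n$.} The sequence $(G_n\cup P_n)$
is again multiplicative. Indeed, the only new situation is the contraction of
a node $k$ lying on an edge $\{j,k\}$ of $G_n$ and on an edge of $P_n$. The
resulting type is that of $\{j,k\}$ with one coordinate lowered. This sequence
has the same chords as $\G$, so by Cases 1 and 2 it is eventually a model.

By downward closure, for large $n$ the edges of $P_n$ missing from $G_n$ are
exactly those between $\ell$ and $\bar r$, for some fixed $\ell,r\ge1$. It
remains to see that $a-1\sim a$ in $\G$ when $a\ge2$, so that $\ell\ge a$. In
Case 1 this follows by contracting $i$, which is adjacent in $\G$ to $a$ and
$a+1$. In Case 2 it follows by contracting $\bar1$. Symmetrically $r\ge b$.

\emph{The converse.} Take a model or broken model for $n\ge n_0$, with $n_0$
large, and take complete graphs for $n<n_0$. We check condition (3) of
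Theorem~\ref{t:crit} for $n>n_0$. Contracting a node strictly between $a+1$
and $\overline{b+1}$ leaves the chords unchanged, and can only shorten the
stretches of path. Contracting $a+1$ at most passes its neighbors in $L$ to
$a+2$, which takes over its label.

Now contract $k\in L$. The rest of $[a+1]$ becomes $L$, and the path beyond it
shifts down. All other edges meeting the new $L$, and all newly created edges,
lie within $L\cup R$, and within $L$ in case (I). In case (III) the edge
$\{a,\bar b\}$ does not appear, because no node is adjacent to both $a+1$ and
$\bar b$. The right end is symmetric.
\end{proof}

\begin{rema}
The exceptional terms cannot be avoided. Any graph on $m\ge3$ nodes is the term
$G_m$ of a multiplicative sequence: put complete graphs before it and edgeless
graphs after it.
\end{rema}

\section{Free generators for the algebra of cyclohedra}\label{s:free}

Freeness is known for the permutohedra and associahedra; see
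\cite{PR,LR,AS,Ch1,BZ}. The classical method, which we follow, is to find a
leading term in each product. There the leading term places $u$ at one end of
$[n]$. For cycles that placement deletes the edge $\{1,p\}$ and forgets part
of $u$. We instead open the cycle at a place depending on $u$, next to a node
which lies in no proper tube.

In this section $G_n$ is $K_n$, $C_n$ or $P_n$, so that
$G_n^*(I)=G_{n-|I|}$. The tubing $u*_Iv$ is then as described in \cite{FS}.
It consists of the components of the tubes of $u$, placed on $I$, and of the
\emph{expansions} $\hat s$ of the tubes $s$ of $v$. Here $\hat s$ is the union
of $s$ with the components of $G_n(I)$ adjacent to it, and
$\own(\hat s)=\own(s)$.

\begin{defi}
A proper tube $s$ in a tubing of $C_n$ is \emph{special} if $[n]\setminus s$
is an interval of integers whose last element is $\min\own(s)-1$. For $K_n$
and $P_n$, a proper tube is \emph{special} if it is a final interval of $[n]$.
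A tubing of positive degree is \emph{prime} if it has no special tube.
\end{defi}

Special tubes contain $n$, so those of a given tubing $t$ are nested. Let
$\sigma(t)$ be the size of the largest one, or $0$ if there is none.

\begin{lem}\label{l:lead}
Let $u$ be a tubing of degree $p\ge0$ and let $v$ be a prime tubing of degree
$q$. Then $\sigma(u*_Iv)\le p$, with equality for exactly one $I$. Denote that
term by $u\circ v$. The map $(u,v)\mapsto u\circ v$ is a bijection onto the
tubings of positive degree, and it adds the numbers of tubes.
\end{lem}
\begin{proof}
The pairs with $p=0$ correspond to the prime tubings, so let $p\ge1$. If an
expansion $\hat s$ is special, then intersecting with the nodes of $v$ shows
that $s$ is special. As $v$ is prime, every special tube of $u*_Iv$ lies in
$I$. Hence $\sigma\le p$, with equality exactly when $I$ is a special tube.

For $K_n$ and $P_n$ this says that $I$ is a final interval. For $C_n$ it says
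that $[n]\setminus I=\{c+1,\dots,c+q\}$, where $c+1$ is the least node of $u$
lying in no proper tube of $u$. So $I$ is unique. In the first two cases
$G_n(I)=G_p$. In the last, $C_n(I)$ differs from $C_p$ by at most one edge,
which is incident to its node $c+1$. The two graphs therefore have the same
tubings with $c+1$ in no proper tube. In every case no tube of $u$ is broken.
Thus the numbers of tubes add, and $u\circ v$ determines $I$, $u$ and $v$.

For surjectivity, let $I$ be the largest special tube of a tubing $t$. By the
comparison just made, the tubes of $t$ inside $I$ form a tubing $u$ of $G_p$.
The remaining tubes are the expansions of the tubes of a tubing $v$ of
$G_n^*(I)=G_q$. This is the product decomposition of a facet in
\cite[Theorem 2.9]{CD}. So $t=u*_Iv$. Suppose that $v$ had a special tube $s$.
It would contain the last node of $v$, which is adjacent to $I$, so
$\hat s=s\cup I$. The nodes of $v$ form an interval of $[n]$, and $\hat s$ has
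the same complement and the same set $\own$ as $s$. So $\hat s$ would be
special and larger than $I$. Hence $v$ is prime and $t=u\circ v$.
\end{proof}

\begin{thm}\label{t:free}
The algebra $W$ is the free associative algebra on the elements $F_v$ with $v$
prime. The same holds for $S$ and $Y$, and for all three over $\Z$.
\end{thm}
\begin{proof}
Let $A$ be one of these algebras, $A_+$ its part of positive degree, and $V$
the span of its prime basis elements. By Lemma~\ref{l:lead}, for $v$ prime,
\[
F_uF_v=F_{u\circ v}+\big(\text{terms $F_t$ with }\sigma(t)<\sigma(u\circ v)\big).
\]
Also $u\circ v$ is a vertex exactly when $u$ and $v$ are. So in each degree
the multiplication $A\otimes V\to A_+$ has a unitriangular matrix, and is
bijective. By induction on degree, $A$ is the tensor algebra of $V$.
\end{proof}

\begin{cor}
The free generators of the vertex and face algebras of cyclohedra are counted
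respectively by
\begin{align*}
\frac{x}{x+\sqrt{1-4x}}&=x+x^2+3x^3+9x^4+29x^5+\cdots,\\
\frac{x}{x+\sqrt{1-6x+x^2}}&=x+2x^2+8x^3+36x^4+172x^5+\cdots.
\end{align*}
\end{cor}
\begin{proof}
Vertices and faces of cyclohedra are counted by the central binomial
coefficients and the central Delannoy numbers \cite{Si}. So the Hilbert series
$h$ is $1+x/\sqrt{1-4x}$ or $1+x/\sqrt{1-6x+x^2}$. The generators of a free
algebra are counted by $1-1/h$.
\end{proof}

\section{The algebras of the remaining sequences}\label{s:rad}

\begin{defi}
The \emph{core} of a multiplicative sequence $\G$ is the first of the
sequences $(K_n)$, $(C_n)$, $(P_n)$ and the edgeless graphs which is contained
in $\G$ for all $n$. Let $H$ be $S$, $W$, $Y$ or $\Q[x]$ accordingly. Let
$\pi:A(\G)\to H$ be the projection of Lemma~\ref{l:max} in the first three
cases. In the last case put $\pi(F_t)=x^n/n!$ for $t$ of degree $n$.
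\end{defi}

By \eqref{e:prod}, $\pi$ is always a surjective algebra map.

\begin{thm}\label{t:rad}
The kernel $N$ of $\pi$ is a nilpotent ideal, and is the set of all nilpotent
elements of $A(\G)$. As a vector space $A(\G)$ is the direct sum of $N$ and a
graded subalgebra isomorphic to $H$. Finally $N=0$ if and only if $\G$ is
$(K_n)$, $(C_n)$ or $(P_n)$.
\end{thm}
\begin{proof}
We may assume that $\G$ is not complete. By Theorem~\ref{t:list} we can choose
$k$ so that the set $Z\subseteq[n]$ of the first $k$ and last $k$ nodes has
the following properties, whenever $Z\ne[n]$.
\begin{itemize}
\item Nodes outside $Z$ lie on no chord.
\item If the core is $(P_n)$, no edge joins the two parts of $Z$.
\item If the core is edgeless, nodes outside $Z$ are isolated.
\end{itemize}
We show that $N^m=0$ for $m=2k+2$.

Take $m$ homogeneous elements of $N$ and lift them to $y_1,\dots,y_m\in S$, of
positive degrees with sum $n$. Their product is a sum over the ordered
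partitions $(I_1,\dots,I_m)$ of $[n]$ with $|I_j|=\deg y_j$. In each summand
the words of $y_j$ are placed on $I_j$, above all earlier letters. We claim
that $\Theta$ kills each summand.

Fix the partition, and choose $j<m$ with $I_j\cap Z=\emptyset$. Let $M$ be the
graph induced on $I_j$ by $G_n^*(I_1\cup\dots\cup I_{j-1})$. An edge
$\{c<d\}$ of $M$ comes from a simple path in $G_n$ with no interior node in
$I_j$. Outside $Z$ this path follows $P_n$. So either $c,d$ are consecutive in
$I_j$, or the path leaves $c$ to the left and reaches $d$ from the right. In
the second case $c,d$ are the first and last nodes of $I_j$, and the path uses
an edge joining the two parts of $Z$. By the three properties, $M$ is
contained in the core graph on $|I_j|$ nodes.

Fix the words placed on the other sets $I_i$, and vary the word $u$ on $I_j$.
The maximum on a tube $s$ of $G_n$ can depend on $u$ only if $I_j$ is the last
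set which $s$ meets. Since $j<m$, such a tube is proper, and so $s\cap I_j$ is
connected in $M$. By Lemma~\ref{l:max} the resulting tubing depends only on
the projection of $u$ to the core. If the core is edgeless, it does not depend
on $u$ at all. Thus the projected summand, as a linear function of $y_j$,
factors through $S\to H$. That map kills $y_j$, which proves the claim.

The algebra $H$ is free by Theorem~\ref{t:free}. So it is a domain, and every
nilpotent element lies in $N$. Lifting its generators splits $\pi$.

If the core is edgeless then $N\ne0$, because $A(\G)$ has dimension at least
two in degree two. Otherwise suppose that some $G_n$ has an edge $\{i,j\}$
outside the core, so that $n\ge3$. Two permutations which differ by exchanging
the letters $1,2$ in positions $i,j$ have different tubings on $G_n$ and equal
tubings on the core. So again $N\ne0$.
\end{proof}

\section{Hopf algebra structures}\label{s:hopf}

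\subsection{A coproduct for the cyclohedra}
The prime tubings of $P_n$ are those with $n$ in no proper tube. They are also
prime tubings of $C_n$, and $\psi$ leaves them unchanged. By
Theorem~\ref{t:free} this identification extends to an algebra map
$\iota:Y\to W$ with $\psi\iota=\mathrm{id}$. For each of the other prime
tubings $v$ of a cycle, put
\[
E_v=F_v-\iota\psi(F_v).
\]

\begin{thm}\label{t:hopf}
There is a unique graded Hopf structure on the algebra $W$ for which $\iota$
is a Hopf map and each $E_v$ is primitive. It is defined over $\Z$, and
$\psi:W\to Y$ is a Hopf map.
\end{thm}
\begin{proof}
Each $\iota\psi(F_v)$ is a polynomial in the generators coming from $Y$. So
those generators together with the $E_v$ again generate $W$ freely over $\Z$.
There is thus a unique algebra map $\Delta:W\to W\otimes W$ with
$\Delta\iota=(\iota\otimes\iota)\Delta$ and
$\Delta E_v=E_v\otimes1+1\otimes E_v$. It is coassociative and counital, since
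it is so on generators. A connected graded bialgebra has an antipode. As
$\psi(E_v)=0$, the identity $(\psi\otimes\psi)\Delta=\Delta\psi$ also holds on
generators.
\end{proof}

\begin{exam}
We name tubings by words which project to them. The prime vertices for $C_3$
are $123$, $213$ and $312$, and the first two come from $Y$. In $Y$ we have
$F_{312}=F_{12}F_1-F_1F_{12}+F_{213}$. Evaluating the right side in $W$ gives
$E_{312}=F_{231}-F_{132}$.
\end{exam}

\begin{thm}\label{t:nogo}
Give $S$ and $Y$ their usual coproducts.
\begin{enumerate}
\item No coproduct on $W$ makes $\varphi:S\to W$ a coalgebra map.
\item If a graded Hopf structure on the algebra $W$ makes $\psi$ a Hopf map,
then its coproduct has a negative structure constant in the basis $F_t$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The element $F_{1324}-F_{2314}$ is in the kernel of $\varphi$. Its
coproduct has component $(F_{132}-F_{231})\otimes F_1$ in bidegree $(3,1)$.
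This survives $\varphi\otimes\varphi$, since $C_3=K_3$.

(2) Suppose that all structure constants are nonnegative. Let
$\delta(y)\otimes F_1$ be the part of $\Delta y$ whose second factor has
degree one. Then $\delta$ is a derivation with $\delta F_1=1$, so
\begin{equation}\label{e:der}
\delta(F_uF_1)=\delta(F_u)F_1+F_u .
\end{equation}
Since $\psi$ is a Hopf map, $\psi\delta(F_w)$ is the single basis element of
$Y$ obtained by deleting the last letter of $w$. So $\delta(F_w)$ is a convex
combination of tubings which project to that element.

The words $1423$ and $3412$ give different tubings of $C_4$, as their maxima
on $\{1,4\}$ differ. They give the same tubing $T$ of $P_4$. Let $u$ be either
of them. The five terms of $F_uF_1$ come from inserting the letter $5$ into
$u$. Delete the last letter of each. The first, third and fourth results do
not give $T$, since their largest letter is not in position two. The second,
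$1542$ or $3541$, differs from $T$ on the tube $\{3,4\}$. So only the fifth
term $F_{u5}$ can contribute $F_u$ to the left side of \eqref{e:der}. On the
right side $F_u$ has coefficient at least one. Hence $\delta(F_{u5})=F_u$ for
both choices of $u$.

But $14235$ and $34125$ give the same tubing of $C_5$, with proper tubes
$\{1\}$, $\{3\}$, $\{3,4\}$ and $\{1,2,3,4\}$. This is a contradiction.
\end{proof}

\begin{rema}
Part (1) concerns the Tonks projection. We do not decide whether some other
algebra surjection $S\to W$ can be made a Hopf map.
\end{rema}

\subsection{Exactly three sequences}

\begin{thm}\label{t:main}
For a multiplicative sequence $\G$ the following are equivalent.
\begin{enumerate}
\item The graded algebra $A(\G)$ admits a graded Hopf structure.
\item $A(\G)$ is a free associative algebra.
\item $A(\G)$ has no nonzero nilpotent element.
\item $\G$ is the sequence of complete graphs, of cycles, or of paths.
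\end{enumerate}
\end{thm}
\begin{proof}
Condition (4) implies (2) by Theorem~\ref{t:free}. It implies (1) by
Theorem~\ref{t:hopf} and the usual coproducts of $S$ and $Y$. Clearly (2)
implies (3), and (3) implies (4) by Theorem~\ref{t:rad}.

A Hopf algebra with one-dimensional coradical, over an algebraically closed
field of characteristic zero, is a domain \cite[Theorem 6.6]{Zh}. Under (1)
this applies to $A(\G)\otimes\mathbb C$, since its degree zero part is
$\mathbb C$. So (1) implies (3).
\end{proof}

In particular no graded coproduct makes the vertex algebra of the simplices,
with its two-sided unit, into a Hopf algebra. Compare the one-sided structure
found in \cite[Section 7]{FS}.

\section{The differential on faces}\label{s:dg}

Chapoton \cite{Ch2} made the faces of permutohedra and associahedra into
differential graded algebras, and \cite{FS} conjectures the same for
cyclohedra. A related result of \cite{FR} is that the boundary map is a
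derivation for substitution of tubings. The product \eqref{e:prod} can break
tubes, and so is not homogeneous in the dimension of faces. We therefore
orient the faces and discard the terms of lower dimension.

Let $D(\G)$ be spanned by $1$ and the alternating symbols
$\omega=s_1\wedge\dots\wedge s_m$, where $\{s_1,\dots,s_m\}$ is a tubing of
some $G_n$. It is bigraded by $(n,m)$. Put $d\omega=\sum s\wedge\omega$, summed
over the tubes $s$ which can be added to the tubing. This is a signed sum of
the facets of the face, and $d^2=0$.

Call a word $w$ with blocks $B_1,\dots,B_m$ \emph{tight} if, for each $j<m$,
the block $B_j$ lies in a single component $s_j$ of
$G_n(B_1\cup\dots\cup B_j)$. Equivalently, $\Theta(w)$ has exactly $m$ tubes.
With $s_m=[n]$, put $\theta(F_w)=s_1\wedge\dots\wedge s_m$ if $w$ is tight,
and $\theta(F_w)=0$ otherwise.

\begin{thm}\label{t:dg}
If $\G$ is multiplicative, then $\theta$ induces a bigraded associative
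product on $D(\G)$. For $\omega$ with $m$ tubes it satisfies
$d(\omega\omega')=(d\omega)\omega'+(-1)^m\omega\,d\omega'$. For the cycles,
$D(\G)$ is free on the prime tubings.
\end{thm}
\begin{proof}
The tight words over a tubing correspond to the orderings of its tubes which
extend inclusion. Any two are connected by exchanges of consecutive far apart
tubes. So $\theta$ is onto, and its kernel is spanned by the words which are
not tight and by the sums $F_w+F_{w'}$ over such exchanges.

We have $G_n(I)\subseteq G_p$ and $G_n^*(I)\subseteq G_q$. Hence two nodes in
different components of an initial union of blocks of $u$, or of $v$, are in
different components of the corresponding initial union for $u*_Iv$. So a
factor which is not tight gives terms which are not tight. An exchange in a
factor gives, for each $I$, either an exchange or two words which are not
tight. Thus the kernel is an ideal.

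On words define
\[
d(B_1|\cdots|B_m)=\sum_j(-1)^{j-1}\sum_{B_j=B'\sqcup B''}
(B_1|\cdots|B'|B''|\cdots|B_m),
\]
with $B',B''$ nonempty. This visibly obeys the stated rule for the product
\eqref{e:prod}, so it suffices to prove $\theta d=d\theta$. Consider a tight
term of $dF_w$, in which $B',B''$ correspond to tubes $s',s''$. If these are
far apart, the term cancels under $\theta$ against the one with $B',B''$
exchanged. Otherwise $s''$ is the smallest tube of the tubing properly
containing $s'$. Then $w$ is tight, and the term contributes
$s'\wedge\theta(F_w)$. For tight $w$, each tube $s'$ which can be added to
$\Theta(w)$ arises exactly once, by listing it just before the smallest tube
containing it. Hence $\theta d=d\theta$.

For cycles the leading term $u\circ v$ survives, up to sign, because its
numbers of tubes add. So the proof of Theorem~\ref{t:free} applies.
\end{proof}

\begin{thebibliography}{99}

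\bibitem{AS} M. Aguiar and F. Sottile, \emph{Structure of the Loday--Ronco
Hopf algebra of trees}, J. Algebra \textbf{295} (2006), 473--511.

\bibitem{BM} E. Barnard and T. McConville, \emph{Lattices from graph
associahedra and subalgebras of the Malvenuto--Reutenauer algebra}, Algebra
Universalis \textbf{82} (2021); arXiv:1808.05670.

\bibitem{BZ} N. Bergeron and M. Zabrocki, \emph{The Hopf algebras of symmetric
functions and quasi-symmetric functions in non-commutative variables are free
and co-free}, J. Algebra Appl. \textbf{8} (2009), 581--600.

\bibitem{CD} M. Carr and S. Devadoss, \emph{Coxeter complexes and
graph-associahedra}, Topology Appl. \textbf{153} (2006), 2155--2168.

\bibitem{Ch1} F. Chapoton, \emph{Alg\`ebres de Hopf des permutah\`edres,
associah\`edres et hypercubes}, Adv. Math. \textbf{150} (2000), 264--275.

\bibitem{Ch2} F. Chapoton, \emph{Big\`ebres diff\'erentielles gradu\'ees
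associ\'ees aux permuto\`edres, associa\`edres et hypercubes}, Ann. Inst.
Fourier \textbf{50} (2000), 1127--1153.

\bibitem{CDO} P.-L. Curien, B. Delcroix-Oger and J. Obradovi\'c,
\emph{Tridendriform algebras on hypergraph polytopes, the other way around},
arXiv:2606.17755.

\bibitem{FR} S. Forcey and M. Ronco, \emph{Algebraic structures on graph
associahedra}, arXiv:1910.00670.

\bibitem{FS} S. Forcey and D. Springfield, \emph{Geometric combinatorial
algebras: cyclohedron and simplex}, J. Algebraic Combin. \textbf{32} (2010),
597--627.

\bibitem{LR} J.-L. Loday and M. Ronco, \emph{Hopf algebra of the planar binary
trees}, Adv. Math. \textbf{139} (1998), 293--309.

\bibitem{MR} C. Malvenuto and C. Reutenauer, \emph{Duality between
quasi-symmetric functions and the Solomon descent algebra}, J. Algebra
\textbf{177} (1995), 967--982.

\bibitem{PR} S. Poirier and C. Reutenauer, \emph{Alg\`ebres de Hopf de
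tableaux}, Ann. Sci. Math. Qu\'ebec \textbf{19} (1995), 79--90.

\bibitem{Po} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int.
Math. Res. Not. (2009), 1026--1106.

\bibitem{Si} R. Simion, \emph{A type-B associahedron}, Adv. in Appl. Math.
\textbf{30} (2003), 2--25.

\bibitem{Zh} G. Zhuang, \emph{Properties of pointed and connected Hopf
algebras of finite Gelfand--Kirillov dimension}, J. Lond. Math. Soc.
\textbf{87} (2013), 877--898; arXiv:1202.4121.

\end{thebibliography}
\end{document}
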